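\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\Area}{\mathrm{Area}}

\begin{document}

\title[An inscribed disk and the Kneser-Poulsen conjecture]{An inscribed disk and the Kneser-Poulsen conjecture for simply connected unions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Gorbovickis states that if a finite union of disks in the sphere or the hyperbolic plane has simply connected interior, then its area does not grow when the centers are brought closer together. We give a short proof by induction on the number of disks. It replaces the theory of central sets by a single disk that touches three boundary arcs.
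\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kneser-Poulsen conjecture}
Let $B_1,\dots,B_n$ be balls with centers $p_1,\dots,p_n$ in a Euclidean, spherical or hyperbolic space with distance $d$. Balls $B_1',\dots,B_n'$ with centers $p_1',\dots,p_n'$ in the same space form a \emph{contractive rearrangement} of them if each $B_i'$ has the same radius as $B_i$, and $d(p_i',p_j')\le d(p_i,p_j)$ for all $i,j$. The following problem goes back to Poulsen~\cite{Poulsen} and Kneser~\cite{Kneser}.

\begin{conj}
A contractive rearrangement never increases the volume of the union of the balls.
\end{conj}

Csik\'os~\cite{Csikos98,Csikos01} confirmed this for rearrangements realized by a continuous contracting motion, and Bezdek and Connelly~\cite{BC} settled the case of the Euclidean plane. See~\cite{BLN} for a survey and~\cite{ABPR,WP} for recent progress in higher dimensions.

\subsection{Main results}
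Our purpose is to give a simple proof of the main theorem of~\cite{Gorbovickis}.

\begin{theorem}[Gorbovickis]\label{main_theorem}
Let $U$ be a union of finitely many closed disks of arbitrary radii in $\bbS^2$ or $\bbH^2$, and let $V$ be the union of a contractive rearrangement of these disks. If the interior of $U$ is simply connected, then $\Area[V]\le\Area[U]$.
\end{theorem}

We prove it in a form better suited to induction, in which the disks need not fill the domain. Throughout, $M$ stands for $\bbS^2$, $\bbE^2$ or $\bbH^2$.

\begin{theorem}\label{domain_theorem}
If open disks $B_1,\dots,B_n$ lie in a simply connected domain $\Omega\subset M$, then every contractive rearrangement of them satisfies
\[
\Area[B_1'\cup\dots\cup B_n']\le\Area[\Omega].
\]
\end{theorem}

Since circles and points have zero area, Theorem~\ref{main_theorem} follows by taking the interior of $U$ for $\Omega$. Theorem~\ref{domain_theorem} also extends at once to open sets $\Omega$ with several simply connected components: each disk lies in one component, and the inequalities for the components can be added.

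The proof in~\cite{Gorbovickis} rests on the central set of $U$, formed by the centers of the maximal disks in $U$. One shows that, after a perturbation, it is a finite cell complex homotopy equivalent to $U$, and so a tree. One then uses relative central sets to describe how $U$ and the tree change when an edge is removed, and one extends the rearrangement to a piecewise isometry. Csik\'os and Horv\'ath~\cite{CH} adapted this method to two related inequalities. They avoid piecewise isometries by an induction on the number of disks that uses the case of two disks, but they still need the tree and the results of~\cite{Gorbovickis} on central sets.

From~\cite{Gorbovickis} we take two ideas: moving auxiliary disks by means of the Kirszbraun-Valentine theorem, and cutting the region into parts that overlap in exactly one disk. As in~\cite{CH}, the induction is on the number of disks. The new step is to cut into \emph{three} parts, separating three of the given disks from one another. Each part then gains one disk and loses at least two. This makes central sets unnecessary, along with any description of the boundary of $U$. Besides the Kirszbraun-Valentine theorem, we use only the Riemann mapping theorem and textbook plane topology.

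\subsection{Corollaries}
The result of~\cite{Gorbovickis} on connected intersections can be read off in the following form.

\begin{corollary}
Let $K$ be a connected component of the intersection of finitely many closed disks in $\bbS^2$. After any contractive rearrangement, the intersection of the disks has area at least $\Area[K]$.
\end{corollary}
\begin{proof}
The non-empty complements of the disks are open disks with antipodal centers, so they too are rearranged contractively. They lie in $\bbS^2\setminus K$, whose components are simply connected because $K$ is compact and connected. By Theorem~\ref{domain_theorem}, their union after the rearrangement has area at most $\Area[\bbS^2\setminus K]$.
\end{proof}

\section{Description of the method}\label{method_sec}

Here we deduce Theorem~\ref{domain_theorem} from one geometric lemma, whose proof is postponed to Section~\ref{inscribed_sec}. From now on, all disks are open and have positive radius.

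\subsection{Two disks}
The induction starts from a well-known fact.

\begin{lemma}\label{two_lemma}
A contractive rearrangement of two disks does not increase the area of their union.
\end{lemma}
\begin{proof}
After an isometry we may assume that $B_1'=B_1$ and that $p_2'$ lies on a shortest segment from $p_1$ to $p_2$. Suppose that $p_2'\ne p_2$, and let $\sigma$ be the reflection exchanging these two points. A point $x\in B_1\cap(B_2\setminus B_2')$ is closer to $p_2$ than to $p_2'$, and the opposite holds for $p_1$. So the mirror of $\sigma$ separates $x$ from $p_1$, which gives $d(\sigma(x),p_1)\le d(x,p_1)$. Thus $\sigma$ maps $B_1\cap(B_2\setminus B_2')$ into $B_1\cap(B_2'\setminus B_2)$. Hence $\Area[B_1\cap B_2]\le\Area[B_1\cap B_2']$, which is equivalent to the claim.
\end{proof}

\subsection{Splitting into three parts}
We call $\Omega\subset M$ a \emph{smooth Jordan domain} if it is the image of the open unit disk $\bbD$ under a smooth embedding $\overline{\bbD}\to M$.

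\begin{lemma}[Three-way splitting]\label{split_lemma}
Let $B_1,B_2,B_3$ be disks in a smooth Jordan domain $\Omega$. Then there are a disk $B$ and simply connected domains $\Omega_1,\Omega_2,\Omega_3$ such that

(i) $\Omega_1\cup\Omega_2\cup\Omega_3=\Omega$, and $\Omega_j\cap\Omega_k=B$ for $j\ne k$;

(ii) $B_k\subset\Omega_k$ for $k=1,2,3$;

(iii) every disk contained in $\Omega$ is contained in some $\Omega_k$.
\end{lemma}

The new disk $B$ will be moved with the help of the classical extension theorem (see also~\cite[Section~1]{CH} for this formulation).

\begin{theorem}[Kirszbraun~\cite{Kirszbraun}, Valentine~\cite{Valentine44,Valentine45}]\label{KV_theorem}
Every $1$-Lipschitz map from a subset of $M$ to $M$ extends to a $1$-Lipschitz map $M\to M$.
\end{theorem}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{domain_theorem}]
For $n\le2$ the theorem follows from Lemma~\ref{two_lemma}. Let $n\ge3$, and assume the theorem for fewer than $n$ disks in every simply connected domain.

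Suppose first that $\Omega$ is a smooth Jordan domain, and apply Lemma~\ref{split_lemma} to $B_1,B_2,B_3$. By Theorem~\ref{KV_theorem}, there is a disk $B'$ such that $B',B_1',\dots,B_n'$ is a contractive rearrangement of $B,B_1,\dots,B_n$. By (ii) and (iii), we can partition $\{1,\dots,n\}$ into sets $I_1,I_2,I_3$ so that $k\in I_k$ and $B_i\subset\Omega_k$ for all $i\in I_k$. Each $I_k$ has at most $n-2$ elements. The induction hypothesis therefore applies to the disks $B$ and $B_i$, $i\in I_k$, in $\Omega_k$, and gives
\[
\Area[V_k]\le\Area[\Omega_k],\qquad\text{where}\quad V_k=B'\cup\bigcup_{i\in I_k}B_i'.
\]
All three sets $V_k$ contain $B'$. Together with (i), this yields
\begin{align*}
\Area[B_1'\cup\dots\cup B_n']
&\le\sum_{k=1}^3\Area[V_k]-2\,\Area[B']\\
&\le\sum_{k=1}^3\Area[\Omega_k]-2\,\Area[B]=\Area[\Omega].
\end{align*}

Now let $\Omega$ be any simply connected domain. If $M\setminus\Omega$ has at most one point, the inequality is trivial. Otherwise the Riemann mapping theorem provides a diffeomorphism $\varphi\colon\bbD\to\Omega$. Reduce all $n$ radii by a small $\varepsilon>0$. The reduced disks lie in a compact subset of $\Omega$, hence in the smooth Jordan domain $\varphi(t\bbD)\subset\Omega$ for some $t<1$. By the case just treated, their union after the rearrangement has area at most $\Area[\Omega]$. As $\varepsilon\to0$, these unions increase to $B_1'\cup\dots\cup B_n'$.
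\end{proof}

\section{Notation}

In what follows, $\Omega$ is a smooth Jordan domain and $\Gamma=\partial\Omega$. A disk $B\subset\Omega$ \emph{touches} $\Gamma$ at $z$ if $z\in\Gamma\cap\partial B$. For $x\in\Omega$, we write $B(x)$ for the disk with center $x$ and radius $d(x,\Gamma)$. It is the largest disk in $\Omega$ centered at $x$, and it touches $\Gamma$ at the points nearest to $x$. On the unit sphere its radius is less than $\pi$, so $\partial B(x)$ is always a circle.

\section{Inscribed disks}\label{inscribed_sec}

We shall use two elementary properties of disks $B,C\subset\Omega$.

\smallskip
(a) \emph{The set $C\setminus B$ is empty or connected.} Indeed, if it is not empty, it is a disk, a crescent or an annulus.

(b) \emph{If $B$ and $C$ touch $\Gamma$ at the same point $z$, then one contains the other. If $B$ also touches $\Gamma$ at another point, then $C\subset B$.} Indeed, both centers lie on the inner normal geodesic to $\Gamma$ at $z$, so the disks are equal or internally tangent at $z$. In the latter case the smaller circle, apart from $z$, lies in the larger disk and thus in $\Omega$.

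\subsection{A disk touching three arcs}
The next lemma is a classical tool in work on the four-vertex theorem; see Jackson~\cite{Jackson}. We derive it from the Knaster-Kuratowski-Mazurkiewicz lemma~\cite{KKM}: if closed sets $F_1,F_2,F_3$ cover a triangle with vertices $z_1,z_2,z_3$, each $F_k$ contains $z_k$, and each $F_j\cup F_k$ contains the side $z_jz_k$, then the three sets have a common point.

\begin{lemma}\label{arcs_lemma}
Let three distinct points $z_1,z_2,z_3$ divide $\Gamma$ into three closed arcs. Then some disk in $\Omega$ touches all three arcs.
\end{lemma}
\begin{proof}
Let $\Gamma_k$ be the arc joining $z_k$ and $z_{k+1}$, with indices modulo $3$, and regard $\overline\Omega$ as a topological triangle with sides $\Gamma_k$. The closed sets
\[
F_k=\{x\in\overline\Omega : d(x,\Gamma_k)=d(x,\Gamma)\}
\]
cover $\overline\Omega$, and $\Gamma_k\subset F_k$. Hence they have a common point $x$. No point belongs to all three arcs, so $x\notin\Gamma$, and $B(x)$ is the required disk.
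\end{proof}

\subsection{Construction of the splitting}

\begin{proof}[Proof of Lemma~\ref{split_lemma}]
Enlarging the three disks about their centers only strengthens the claim, so we assume that each $B_k$ touches $\Gamma$ at a point $z_k$.

\emph{Step 1: there is a disk $B\subset\Omega$ such that no component of $\Omega\setminus B$ meets two of $B_1,B_2,B_3$.}

If two of the points $z_k$ coincide, the corresponding disks are nested by~(b), and the larger one serves as $B$. Otherwise let $B$ be given by Lemma~\ref{arcs_lemma}. It touches $\Gamma$ at two or more points.

Suppose that a component $W$ of $\Omega\setminus B$ meets, say, $B_1$ and $B_2$. By~(a), it contains $B_1\setminus B$ and $B_2\setminus B$. Neither $B_1$ nor $B_2$ lies in $B$, so $z_1,z_2\notin\overline B$ by~(b). Therefore $z_1,z_2\in\overline W$, and $W\cup\{z_1,z_2\}$ is connected.

On the other hand, $B$ touches all three arcs, and not at $z_1$ or $z_2$. So it touches $\Gamma$ at two points lying in different components of $\Gamma\setminus\{z_1,z_2\}$. The radii of $B$ to these points form a crosscut of $\Omega$, which separates $z_1$ from $z_2$ in $\overline\Omega$ by the Jordan curve theorem. But this crosscut is disjoint from $W\cup\{z_1,z_2\}$, a contradiction.

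\emph{Step 2: the three domains.}

For $k=1,2$, let $W_k$ be the component of $\Omega\setminus B$ that contains $B_k\setminus B$, or the empty set if $B_k\subset B$. Let $W_3$ be the union of all remaining components, and put $\Omega_k=B\cup W_k$. Then (i) and (ii) follow from Step~1, and (iii) follows from~(a).

The set $\Omega\setminus B$ is locally connected and closed in $\Omega$, so any union of its components is closed in $\Omega$. Hence $\Omega_k$ and $\Omega\setminus W_k$ are open. Their union $\Omega$ and their intersection $B$ are connected, so both sets are connected. Since $B$ is simply connected, van Kampen's theorem gives
\[
\pi_1(\Omega_k)*\pi_1(\Omega\setminus W_k)\cong\pi_1(\Omega)=1.
\]
Thus $\Omega_k$ is a simply connected domain.
\end{proof}

\end{document}
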